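\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathcal{E}}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy growth and total heat for the Boussinesq system]
{The large time energy growth for the Boussinesq system and its sharp dependence on the total heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76D05; Secondary 35B40}
\keywords{Boussinesq system, energy growth, self-similar solutions, axisymmetric flows}

\begin{abstract}
We study how the large time behavior of Boussinesq flows in $\R^3$ depends on the total heat $M=\int\theta_0$. If $|M|$ is small, every suitable weak solution, however large its data, is asymptotic to a self-similar flow determined by $M$. For axisymmetric solutions, with or without swirl, and any $M\neq0$, we prove that $\|u(t)\|_p$ is comparable to $t^{-\frac12(1-3/p)}$ for all $1<p\le\infty$. The lower bound linear in $|M|$, known for small data, fails for large heat: for $1<p\le2$, the least possible value of $\limsup t^{\frac12(1-3/p)}\|u(t)\|_p$ among axisymmetric solutions is comparable to $|M|^{(p+1)/(2p)}$. For the energy this gives the law $|M|^{3/2}t^{1/2}$.
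\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that conducts heat and is driven by buoyancy is modelled by the Boussinesq system. With unit physical constants it reads
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta\\
&\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+\theta e_3\\
&\nabla\cdot u=0\\
&u|_{t=0}=u_0,\quad\theta|_{t=0}=\theta_0
\end{aligned}
\right.
\qquad x\in\R^3,\ t>0.
\end{equation}
The unknowns are the velocity $u$, the temperature $\theta$ and the pressure $P$, and $e_3=(0,0,1)$. The total heat $M=\int\theta_0$ is conserved. Throughout the paper $p'$ is the exponent conjugate to $p$, and $\sigma_p=\frac12(1-\frac3p)$.

The energy of a Navier--Stokes flow tends to zero. Brandolese and Schonbek \cite{BS} discovered that buoyancy reverses this behavior. They proved that $\|u(t)\|_2\le C(1+t)^{1/4}$ for weak solutions, and that this rate is attained by small, well localized solutions with $M\ne0$. Brandolese and Mouzouni \cite[Theorem 4.1]{BM} then showed that, for $1<p\le\infty$ and large $t$,
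\begin{equation}\label{BM}
c_1|M|\le t^{\sigma_p}\|u(t)\|_p\le c_2 .
\end{equation}
Their hypotheses are that $\|u_0\|_3+\|\theta_0\|_1$ is small, that $u_0\in L^p$ if $p<3$, and a moment condition on $\theta_0$, whose necessity they left open. Small self-similar solutions and their asymptotic stability were studied by Karch and Prioux \cite{KP}. Large ones were constructed in \cite{BK,Tsai} for a Newtonian gravitational field, which has a different scaling. For the well-posedness of axisymmetric flows without swirl see \cite{HR,HHZ}.

Estimate \eqref{BM} does not say whether $t^{\sigma_p}\|u(t)\|_p$ converges, nor what replaces the factor $|M|$ when the heat is large. We address both questions. If $|M|$ is small, the limit exists and depends only on $M$ and $p$, with no size or moment condition on the data. If the solution is axisymmetric, two-sided bounds hold for every $M\neq0$ and every $1<p\le\infty$. In that class, for $|M|\ge1$ and $1<p\le2$,
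\begin{equation}\label{law}
\inf_{(u,\theta)}\ \limsup_{t\to\infty}\,t^{\sigma_p}\|u(t)\|_p\ \asymp\ |M|^{\frac12+\frac1{2p}},
\end{equation}
where the infimum is over solutions with total heat $M$ and the implicit constants depend only on $p$. We also show that there is no $p\in(1,\infty]$ for which \eqref{BM} extends to all data with $c_1$ independent of $M$.

The main idea is that axisymmetric solutions have an exact structure at large time. Each of their scaling limits satisfies
\begin{equation}\label{rigid}
\curl u=\tfrac12\,\theta\ e_3\times x ,
\end{equation}
so that \eqref{B} collapses to one scalar equation. Heuristically, \eqref{rigid} confines the heat to a column of radius $\sqrt t$. If the column has height $\ell$, the fluid in it has speed $|M|/\ell$. Hence $\ell\approx\sqrt{|M|t}$, which suggests \eqref{law}. Whittaker and Lister \cite{WL} found a similar elongated shape for Stokes flow, by numerical and formal methods.

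The proof of \eqref{rigid} uses the coupled unknown of Hmidi and Rousset \cite{HR}, for which we prove a Liouville theorem in the spirit of \cite{KNSS,GS}. The passage to scaling limits is a classical method, and our treatment of sign-changing temperatures uses the logarithmic estimate of Nash \cite{Nash}. The key step is Proposition~\ref{pr:rigid}, and the main result is Theorem~\ref{th:main}. What remains open is listed in Remark~\ref{rem:open}.

\section{The Boussinesq equations}

Unless otherwise stated, $c,C$ are absolute positive constants and $c_p,C_p$ depend only on $p$. We write $\P$ for the Leray projector and $G_t$ for the heat kernel.

Let $u_0\in L^2$ be divergence-free and $\theta_0\in L^1$. By a \emph{weak solution} we always mean a suitable one, that is, a distributional solution of \eqref{B} such that:
\begin{itemize}
\item[(i)] $u\in L^2_{\rm loc}([0,\infty),H^1)$ is weakly continuous from $[0,\infty)$ to $L^2$, and strongly continuous at $t=0$;
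\item[(ii)] $\theta\in C([0,\infty),L^1)$, and $\theta\in L^\infty(s,T;L^\infty)\cap L^2(s,T;H^1)$ for $0<s<T$;
\item[(iii)] $P=\Delta^{-1}(\partial_3\theta-\partial_i\partial_j(u_iu_j))$ and, in the sense of distributions,
\[
\partial_t|u|^2+\nabla\cdot\bigl((|u|^2+2P)u\bigr)+2|\nabla u|^2\le\Delta|u|^2+2\theta u_3 .
\]
\end{itemize}
The usual mollification scheme (\cite{CKN}, \cite[Section 3]{BS}) produces such solutions for all data, as the bounds below involve only $\|u_0\|_2$ and $\|\theta_0\|_1$. With a radial mollifier it preserves axial symmetry.

Since $u\theta\in L^2(s,T;L^2)$, the chain rule applies to the equation for $\theta$. Thus $|\theta|$ is a subsolution, the $L^q$-norms of $\theta$ do not increase, and $\frac{\rm d}{{\rm d}t}\|\theta\|_2^2=-2\|\nabla\theta\|_2^2$. Nash's estimate \cite{Nash} holds with a constant independent of $u$:
\begin{equation}\label{nash}
\|\theta(t)\|_q\le C_0(t-s)^{-\frac32(\frac1p-\frac1q)}\|\theta(s)\|_p,\qquad p\in\{1,2\},\quad p\le q\le\infty .
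\end{equation}
By (iii), for $s=0$ and for almost every $s>0$ (we call these times \emph{admissible}), for all $t>s$, and for all smooth $\varphi\ge0$ constant outside a ball,
\begin{multline}\label{lei}
\int|u(t)|^2\varphi+2\int_s^t\!\!\int|\nabla u|^2\varphi\le\int|u(s)|^2\varphi\\
+\int_s^t\!\!\int\Bigl(|u|^2\Delta\varphi+(|u|^2+2P)u\cdot\nabla\varphi+2\theta u_3\varphi\Bigr).
\end{multline}
Taking $\varphi=1$, we bound the sum of the kinetic and the dissipated energy:
\begin{equation}\label{energy}
\E(t):=\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\bigl(\|u_0\|_2+Ct^{1/4}\|\theta_0\|_1\bigr)^2 .
\end{equation}
We shall also use the integral equation
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\P\bigl(\theta e_3-\nabla\cdot(u\otimes u)\bigr)\dd s
\end{equation}
and the standard estimate
\begin{equation}\label{oseen}
\|e^{t\Delta}\P\nabla f\|_p+\|e^{t\Delta}\nabla f\|_p\le Ct^{-\frac12-\frac32(\frac1q-\frac1p)}\|f\|_q,\qquad1\le q\le p\le\infty .
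\end{equation}

The next lemma is classical. One solves the Navier--Stokes equations with the given force $\theta e_3$ by a fixed point in $L^4$, applies Serrin's weak-strong uniqueness theorem (see \cite{Lem}), and bootstraps in both equations.

\begin{lemma}\label{lem:loc}
For each $N>0$ there is $\delta\in(0,\frac14)$ with the following property. If $s$ is admissible and $\|u(s)\|_2+\|u(s)\|_4+\|\theta(s)\|_2+\|\theta(s)\|_\infty\le N$, then $(u,\theta)\in C((s,s+\delta],H^k)$ for all $k$. Moreover $\|u(t)\|_{H^2}\le C(N)$ for $s+\delta/2\le t\le s+\delta$.
\end{lemma}

A \emph{point-source solution} with heat $M$ is defined like a weak solution with $u_0=0$, except that the condition $\theta\in C([0,\infty),L^1)$ is replaced by
\[
\theta\in C((0,\infty),L^1),\qquad\|\theta(t)\|_1=|M|,\qquad\int\theta(t)=M,\qquad\theta(t)\rightharpoonup M\delta_0\ \text{ as }t\to0 .
\]
So $\theta$ has the sign of $M$, and the convergence holds against bounded continuous functions. Everything above applies to these solutions, with $|M|$ in place of $\|\theta_0\|_1$. If $M=0$ the solution vanishes. The reflection $x_3\mapsto-x_3$, combined with $\theta\mapsto-\theta$, changes the sign of $M$, so it suffices to study $M>0$. Point-source solutions with heat $M$ are invariant, as a class, under the scaling
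\[
u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad\theta^\lambda(x,t)=\lambda^3\theta(\lambda x,\lambda^2t).
\]
Note that $\|u^\lambda(1)\|_p=t^{\sigma_p}\|u(t)\|_p$ when $\lambda=\sqrt t$.

\begin{proposition}\label{pr:limit}
Let $(u,\theta)$ be a weak solution, $\lambda_n\to\infty$, and $(u^n,\theta^n)=(u^{\lambda_n},\theta^{\lambda_n})$.
\begin{enumerate}
\item There is a point-source solution $(\bar u,\bar\theta)$ with heat $M$ such that, along a subsequence, $(u^n,\theta^n)\to(\bar u,\bar\theta)$ in $L^2(0,T;L^2)\times L^1(0,T;L^1)$ for all $T$, and $u^n(t)\rightharpoonup\bar u(t)$ in $L^2$ for all $t$.
\item If $\bar u\in L^\infty(\frac12,1;L^4)$, then $u^n$ is smooth near $t=1$ for large $n$, and $u^n(1)\to\bar u(1)$ in $L^p$ for $2\le p\le\infty$. This convergence also holds for $1<p<2$ if $u_0\in L^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here constants may depend on the data. We have $\|u_0^n\|_2\to0$ and $\theta_0^n\rightharpoonup M\delta_0$, and \eqref{nash}, \eqref{energy} hold uniformly in $n$. The Aubin--Lions lemma gives a subsequence converging locally, with $u^n(t)\rightharpoonup\bar u(t)$ for all $t$. Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\le1$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. For $t\le T$ and $R\ge1$,
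\begin{align*}
\int|\theta^n(t)|\chi_R&\le\int|\theta^n_0|\chi_R+\frac{C_T}R,\\
\int|u^n(t)|^2\chi_R&\le\|u_0^n\|_2^2+\frac{C_T}R+C_T\sup_{s\le T}\|\theta^n(s)\chi_R\|_1^{1/2}.
\end{align*}
The first bound uses $\|u^n\theta^n\|_1\le C_Ts^{-3/4}$. The second follows from \eqref{lei}, the bound on $u^n$ in $L^3_{t,x}$, and the inequalities $\|\Delta^{-1}\partial_3\theta^n\|_2\le Cs^{-1/4}$ and $\|\theta^n\chi_R\|_2\le Cs^{-3/4}\|\theta^n\chi_R\|_1^{1/2}$. Therefore
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{t\le T}\int\bigl(|\theta^n(t)|+|u^n(t)|^2\bigr)\chi_R=0 ,
\end{equation}
and the convergence is global in space. By interpolation $u^n\to\bar u$ in $L^3_{t,x}$, so the equations and (iii) pass to the limit. We get $\|\bar u(t)\|_2\le Ct^{1/4}$ and $\int\bar\theta(t)=M$. For a test function $\varphi$ and $t\le1$ we have $|\int(\theta^n(t)-\theta^n_0)\varphi|\le C_\varphi t^{1/4}$, so the initial value of $\bar\theta$ is $M\delta_0$.

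It remains to see that $\bar\theta$ has one sign. Since $\|\theta(t)\|_1$ is monotone, $\|\bar\theta(t)\|_1$ is constant. A subsolution with constant integral is a solution, so $|\bar\theta|$ and $\bar\theta_+$ solve the temperature equation. Then $w=\log(1+\bar\theta_+/\epsilon)$ satisfies
\[
(\partial_t+\bar u\cdot\nabla-\Delta)w=|\nabla w|^2 .
\]
Testing this equation gives $\iint_Q|\nabla w|^2\le C_Q\log(1/\epsilon)$ for compact $Q\subset\R^3\times(0,\infty)$ and small $\epsilon$. As $\epsilon\to0$, the function $w/\log(1/\epsilon)$ converges boundedly on $Q$ to $1_{\{\bar\theta>0\}}$, while its gradient tends to zero in $L^2(Q)$. Hence this indicator does not depend on $x$, and $\|\bar\theta(t)\|_1=|M|$. This proves (1).

For (2), interpolation with $L^2_tL^6_x$ shows that $u^n\to\bar u$ in $L^2_tL^4_x$. So there is $N$ such that, for large $n$, Lemma~\ref{lem:loc} applies to $u^n$ at some time in $(1-\delta,1-\delta/2)$. Thus $u^n$ is smooth near $t=1$ and $u^n(1)$ is bounded in $H^2$. With \eqref{tight}, this gives convergence in $L^2\cap L^\infty$. By \eqref{duh} and \eqref{oseen}, $u^n(1)-e^\Delta u_0^n$ is bounded in $L^q$ for $1<q<3/2$. It therefore converges to $\bar u(1)$ in $L^p$ for $1<p<2$. Finally $\|u_0^n\|_p=\lambda_n^{1-3/p}\|u_0\|_p\to0$.
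\end{proof}

\section{Analysis of axisymmetric point-source solutions}

We use cylindrical coordinates $(r,\phi,z)$, with $z=x_3$, and set $\omega=\curl u$ and $\langle z\rangle=(1+z^2)^{1/2}$. A solution is \emph{axisymmetric} if $u_r,u_\phi,u_3,\theta$ do not depend on $\phi$. The swirl $u_\phi$ need not vanish.

An integration by parts in $(x_1,x_2)$ gives $\|f\|_2^2\le\|rf\|_2\|\nabla f\|_2$. So if $\frac{\rm d}{{\rm d}t}\|f\|_2^2\le-2\|\nabla f\|_2^2$ on $(s,t)$, then $\frac{\rm d}{{\rm d}t}\|f\|_2^{-2}\ge2\|rf\|_2^{-2}$ as long as $f\neq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{heis}
\|f(t)\|_2^2\le\frac1{2(t-s)^2}\int_s^t\|rf\|_2^2 .
\end{equation}

\begin{proposition}\label{pr:rigid}
Let $(u,\theta)$ be an axisymmetric point-source solution with heat $M>0$. Then $u_\phi=0$ and $(u,\theta)\in C((0,\infty),H^k)$ for all $k$. For $t>0$, $\theta(t)$ is in the Schwartz class, identity \eqref{rigid} holds, and
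\begin{equation}\label{moment}
\int r^2\theta(t)=4Mt .
\end{equation}
\end{proposition}

\begin{proof}
In this proof constants may depend on $M$. Let $\eta_R=\eta(|x|/R)$ be a smooth cut-off equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$.

\emph{Step 1: the swirl vanishes.} The function $\Gamma=ru_\phi\in L^2_tH^1_{\rm loc}$ solves
\[
\partial_t\Gamma+u\cdot\nabla\Gamma=\Delta\Gamma-\tfrac2r\partial_r\Gamma .
\]
Here $u\cdot\nabla\Gamma$ is locally integrable and $\frac1r\partial_r\Gamma=\omega_3\in L^2_{t,x}$. Also $\Gamma$ vanishes on the axis for almost every $(z,t)$, since $u_\phi/r\in L^2_{t,x}$. By mollification, $\beta=\sqrt{1+\Gamma^2}-1$ is a subsolution, and $\beta\le\min\{r|u|,r^2|u|^2\}$. Hence, for almost every $t$,
\[
\int\beta(t)\eta_R\le\int_0^t\!\!\int\beta\Bigl(u\cdot\nabla\eta_R+\Delta\eta_R+\frac2r\partial_r\eta_R\Bigr)\le C\int_0^t\!\!\int_{|x|\ge R}|u|^2 .
\]
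Letting $R\to\infty$ gives $\Gamma=0$.

\emph{Step 2: regularity.} By Lemma~\ref{lem:loc}, almost every time is the left end of an interval on which the solution is continuous with values in every $H^k$. On such an interval $\omega=\zeta\,e_3\times x$, where $\zeta=\omega_\phi/r$ also lies in every $H^k$, and
\begin{equation}\label{zeta}
\partial_t\zeta+u\cdot\nabla\zeta=\Bigl(\Delta+\frac2r\partial_r\Bigr)\zeta-\frac1r\partial_r\theta .
\end{equation}
As observed in \cite{HR}, the function $g=\zeta-\theta/2$ then solves
\begin{equation}\label{g}
\partial_tg+u\cdot\nabla g=\Bigl(\Delta+\frac2r\partial_r\Bigr)g .
\end{equation}
Since $\int\frac1r\partial_r(g^2)\le0$, we have $\frac{\rm d}{{\rm d}t}\|g\|_2^2\le-2\|\nabla g\|_2^2$. The vortex stretching term satisfies
\[
\Bigl|\int u_r\zeta\omega_\phi\Bigr|\le\|u\|_6\|\zeta\|_2\|\omega\|_3\le C\|\zeta\|_2\|\omega\|_2^{3/2}\|\nabla\omega\|_2^{1/2},
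\]
and so
\begin{equation}\label{enst}
\frac{\rm d}{{\rm d}t}\|\omega\|_2^2\le C\bigl(\|g\|_2+\|\theta\|_2\bigr)^{4/3}\|\omega\|_2^2+C\|\theta\|_2^2 .
\end{equation}
Thus $\|u\|_{H^1}$ cannot blow up, and the solution is smooth for all $t>0$.

\emph{Step 3: scale-invariant bounds.} Let $y=\int\psi\theta$, with $\psi=|x|^2/(1+|x|^2/R^2)$. As $|\nabla\psi|\le2\psi^{1/2}$ and $\Delta\psi\le C$,
\[
y'\le C+2y^{1/2}\|\theta\|_\infty^{1/2}\|u\|_2\le C+Cy^{1/2}t^{-1/2},\qquad y(0^+)=0 .
\]
Letting $R\to\infty$ we obtain $\int|x|^2\theta\le Ct$. Hence $\|r\theta\|_2^2\le Ct^{-1/2}$ and $\|r\theta\|_1\le Ct^{1/2}$. Since $rg=\omega_\phi-r\theta/2$, \eqref{energy} gives $\int_0^t\|rg\|_2^2\le Ct^{1/2}$, and \eqref{heis} gives $\|g(t)\|_2\le Ct^{-3/4}$. Integrating \eqref{enst} from a time $s\in(t/2,t)$ with $\|\omega(s)\|_2^2\le Ct^{-1/2}$, we get $\|\omega(t)\|_2^2\le Ct^{-1/2}$. Lemma~\ref{lem:loc} and scaling then provide $K>0$ such that
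\[
\|u(t)\|_\infty\le Kt^{-1/2} .
\]
Moreover $\|u\cdot\nabla u\|_1\le C$, so the curl of \eqref{duh} yields $\|\omega(t)\|_1\le Ct^{1/2}$. We conclude that
\begin{equation}\label{rg}
\|rg(t)\|_1\le Ct^{1/2}.
\end{equation}

\emph{Step 4: $g=0$.} Set
\[
\Psi=t^\alpha f\Bigl(\frac r{\sqrt t}\Bigr),\qquad f(\rho)=1-e^{-K\rho}+\epsilon\rho,\qquad\epsilon=e^{-4K^2},\qquad\alpha=\frac\epsilon{4(K+\epsilon)} .
\]
We have $f'\ge\epsilon$ and $Kf'+f''=K\epsilon$. Therefore, with $\rho=r/\sqrt t$,
\[
\partial_t\Psi+u\cdot\nabla\Psi+\partial_r^2\Psi-\frac1r\partial_r\Psi\le t^{\alpha-1}\Bigl[\alpha f+K\epsilon-\Bigl(\frac\rho2+\frac1\rho\Bigr)f'\Bigr].
\]
The bracket is nonpositive. Indeed $\alpha f\le\alpha(K+\epsilon)\rho\le\frac\rho4f'$, and $K\epsilon\le(\frac\rho4+\frac1\rho)f'$. The latter inequality is clear for $\rho\ge4K$. For $\rho\le4K$ it follows from $f'\ge K\epsilon$ and $\frac\rho4+\frac1\rho\ge1$.

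Now $|g|$ is a subsolution of \eqref{g}, and we test it against $\Psi\eta_R$. There is no boundary term on the axis, because $\Psi$ vanishes there. On compact time intervals the terms containing derivatives of $\eta_R$ are $O(R^{-1}\|rg\|_1)$. Hence $\int|g|\Psi$ is nonincreasing in time. By \eqref{rg},
\[
\int|g|\Psi\le Ct^{\alpha-1/2}\|rg\|_1\le Ct^\alpha\longrightarrow0\qquad\text{as }t\to0 .
\]
So $g=0$, which is \eqref{rigid}.

\emph{Step 5: moments.} Since $u\in L^1(0,T;L^\infty)$, Gronwall's lemma with truncated polynomial weights shows that all the moments of $\theta(t)$ are finite. Interpolating with the $H^k$ bounds, $\theta(t)$ is a Schwartz function. By \eqref{rigid},
\[
\int ru_r\theta=2\int(u\times\omega)_3=2\int\Bigl(\tfrac12\partial_3|u|^2-u\cdot\nabla u_3\Bigr)=0 .
\]
Thus $\frac{\rm d}{{\rm d}t}\int r^2\theta=4M$.
\end{proof}

We next collect three estimates for the Biot--Savart law. See \cite{FS,GS} for related inequalities.

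\begin{lemma}\label{lem:bs}
Let $\Theta\in L^1\cap L^\infty$ be nonnegative and axisymmetric, with $\int r^2\Theta<\infty$. Let $U\in H^1$ be the divergence-free field with curl $\Omega=\frac12\Theta\,e_3\times x$. Then
\begin{gather}
|U(x)|\le C\bigl(\|\Theta\|_1+\|\Theta\|_\infty\bigr)(1+r)^{1/2},\label{bs1}\\
\|U\|_\infty\le C\bigl(\|\Theta\|_\infty+\|\Omega\|_2\bigr).\label{bs2}
\end{gather}
If $\Theta$ is a Schwartz function, then also
\begin{equation}\label{bs3}
\int_\R\sup_{r>0}|U(r,z)|\dd z\le C\bigl(\|\Omega\|_1+\|\Theta\|_1^{1/2}\|\nabla\Theta\|_1^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\rho,z')=\rho\Theta(\rho,z')/2$. Integrating $|x-y|^{-2}$ in the angle gives
\[
|U(r,z)|\le\frac12\iint\frac{\rho\,w}{d\,D}\dd\rho\dd z',
\]
where $d^2=(r-\rho)^2+(z-z')^2$ and $D^2=(r+\rho)^2+(z-z')^2$. Note that $D\ge\max\{r,\rho,d\}$.

For $\delta\le1$, the region $d<\delta$ contributes at most $C(1+r)\delta\|\Theta\|_\infty$. The region $d\ge\delta$ contributes at most $C\|\Theta\|_1/\delta$, and $\delta=(1+r)^{-1/2}$ gives \eqref{bs1}. By the Cauchy--Schwarz inequality, that region also contributes at most
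\[
C\|\Omega\|_2\Bigl(\int_\delta^\infty\frac{{\rm d}s}{s\max\{r,s\}}\Bigr)^{1/2}.
\]
For $\delta=(1+r)^{-1}$ the last integral is bounded uniformly in $r$. This gives \eqref{bs2}.

For \eqref{bs3}, use $dD\ge(z-z')^2$ where $|z-z'|\ge1$. This region contributes $C\|\Omega\|_1$. Where $|z-z'|<1$, use
\[
\int\frac wd\dd\rho\le C|z-z'|^{-1/2}\Bigl(\int w^2\dd\rho\Bigr)^{1/2},\qquad
\int w^2\dd\rho\le\int\rho\,\Theta\dd\rho\int\rho\,|\partial_\rho\Theta|\dd\rho .
\]
The second inequality holds because $\rho\Theta(\rho,z')\le\int_0^\infty s|\partial_s\Theta|\dd s$. Now integrate in $z$ and apply the Cauchy--Schwarz inequality in $z'$.
\end{proof}

\begin{proposition}\label{pr:bounds}
Under the assumptions of Proposition~\ref{pr:rigid}, for all $t>0$ and $1<p\le\infty$,
\begin{equation}\label{two}
\frac{cM}{1+M}\le t^{\sigma_p}\|u(t)\|_p\le C_pM .
\end{equation}
Moreover, for $1<p<q\le\infty$,
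\begin{equation}\label{interp}
t^{\sigma_p}\|u(t)\|_p\le C_{p,q}\,M^{1-q'/p'}\bigl(t^{\sigma_q}\|u(t)\|_q\bigr)^{q'/p'} .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $t=1$. By \eqref{nash}, \eqref{rigid} and \eqref{moment}, we have $\|\theta\|_\infty\le C_0M$ and $\|\omega\|_2^2\le M\|\theta\|_\infty$. So \eqref{bs2} gives $\|u\|_\infty\le CM$.

Let $\gamma(r,z)=\int_r^\infty\omega_\phi(\rho,z)\dd\rho\ge0$. Then $\curl(\gamma e_3)=\omega$, so $u=\P(\gamma e_3)$. Also $\|\gamma\|_1=\frac14\int r^2\theta=M$. The Calder\'on--Zygmund theorem yields $\|u\|_{L^{1,\infty}}\le CM$. Interpolation gives \eqref{interp} and the upper bound in \eqref{two}.

The field $e_\phi/r$ is curl-free away from the axis. So \eqref{rigid} implies, for $\varphi\in C^1_c(\{r>0\})$,
\begin{equation}\label{test}
\int\theta\varphi=2\int\omega\cdot\frac{\varphi e_\phi}r=2\int u\cdot\Bigl(\nabla\varphi\times\frac{e_\phi}r\Bigr)\le2\int\frac{|u|\,|\nabla\varphi|}r .
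\end{equation}
The bound $\|u(s)\|_\infty\le CMs^{-1/2}$ gives $\int\langle z\rangle\theta(1)\le CM(1+M)$. Take $\ell=C(1+M)$ and $a=c\ell^{-1/2}$, with $C$ large and $c$ small. At time $1$, each of the sets
\[
\{r>4\},\qquad\{|z|>\ell\},\qquad\{r<a,\ |z|\le\ell\}
\]
carries heat at most $M/4$. Let $\varphi$ be a product of standard cut-offs in $r$ and in $z$, equal to $1$ outside these three sets and supported in $\{a/2\le r\le5,\ |z|\le2\ell\}$. The $L^1$ and $L^\infty$ norms of $|\nabla\varphi|/r$ are both at most $C\ell$. Then \eqref{test} gives $M\le C\ell\|u(1)\|_p$.
\end{proof}

\section{Large time growth of the $L^p$-norms}

\subsection{Statement of the main result}

Set
\[
\Phi_p(M)=|M|\,(1+|M|)^{-1/(2p')} .
\]
This is comparable to $|M|$ for $|M|\le1$ and to $|M|^{(p+1)/(2p)}$ for $|M|\ge1$. Recall that $\E$ is defined in \eqref{energy}.

\begin{theorem}\label{th:main}
There is an absolute constant $M_0>0$ such that the following holds. Let $1<p\le\infty$. In (1) and (2), $(u,\theta)$ is any weak solution with $u_0\in L^2$, $\theta_0\in L^1$ and $M=\int\theta_0$. If $p<2$ we also assume $u_0\in L^p$.
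\begin{enumerate}
\item If $|M|\le M_0$, then $u$ is smooth for large $t$ and
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{\sigma_p}\bigl\|u(t)-t^{-1/2}U_M(\cdot/\sqrt t)\bigr\|_p=0 .
\end{equation}
The profile $U_M$ depends only on $M$, and $c_p|M|\le\|U_M\|_p\le C_p|M|$.
\item If $(u,\theta)$ is axisymmetric and $M$ is arbitrary, then $u$ is smooth for large $t$ and
\begin{gather}
\liminf_{t\to\infty}t^{\sigma_p}\|u(t)\|_p\ge\frac{c|M|}{1+|M|},\label{m1}\\
c_p\Phi_p(M)\le\limsup_{t\to\infty}t^{\sigma_p}\|u(t)\|_p\le C_p|M|,\label{m2}\\
\liminf_{t\to\infty}t^{-1/2}\E(t)\ge c\,\Phi_2(M)^2 .\label{m3}
\end{gather}
\item For every $M$ there is a smooth axisymmetric weak solution with total heat $M$, with $\theta_0$ in the Schwartz class and $u_0\in\bigcap_{q>1}L^q$, for which
\[
\lim_{t\to\infty}t^{\sigma_p}\|u(t)\|_p\le C_p\,\Phi_{\min\{p,2\}}(M),\qquad\lim_{t\to\infty}t^{-1/2}\E(t)\le C\,\Phi_2(M)^2 .
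\]
\end{enumerate}
\end{theorem}

Thus the lower bound in \eqref{m2} for $1<p\le2$, and the lower bound \eqref{m3}, have the optimal order for every $M$. This is \eqref{law}. For each $p$, the limit in (3) is $o(|M|)$ as $|M|\to\infty$, which rules out a linear lower bound for large heat. The solutions considered in \cite{BM} may have infinite energy. They are covered by Proposition~\ref{pr:mild}, which proves \eqref{profile} for them with no moment condition.

\subsection{$L^p$-analysis from below}

In this subsection $(u,\theta)$ is an axisymmetric point-source solution with heat $M>0$, and
\[
A_p=\sup_{t>0}t^{\sigma_p}\|u(t)\|_p ,
\]
which is positive and finite by \eqref{two}. We show that a slow flow must both dilute the heat and leave it near the origin. These two effects are incompatible.

\begin{lemma}\label{lem:dilute}
For $1<p\le2$ we have $\|\theta(t)\|_p\le C_pA_p\,t^{-3/(2p')}$.
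\end{lemma}

\begin{proof}
Let $f=\theta^{p/2}$, and let $\varrho_b$ be a standard mollifier supported in $\{|x|\le b\}$. On $\Sigma=\{r>2b\}$, Jensen's inequality and \eqref{test} give
\[
(\varrho_b*f)^{2/p}\le\varrho_b*\theta\le\tfrac2b\,|\nabla\varrho_b|*|u| .
\]
Also $\|f-\varrho_b*f\|_2\le b\|\nabla f\|_2$. The translation by $4be_1$ maps $\{r<2b\}$ into $\Sigma$, so $\|f\|_2\le2\|f\|_{L^2(\Sigma)}+4b\|\nabla f\|_2$. Altogether, $y=\|\theta\|_p^p$ satisfies
\[
y\le Cb^2\|\nabla f\|_2^2+Cb^{-2p}\|u\|_p^p,\qquad y'=-\frac4{p'}\|\nabla f\|_2^2 .
\]
Let $\kappa=\frac32(p-1)$, so that $\|u(t)\|_p^p\le A_p^pt^{p-\kappa}$. Choosing $b=c_p\sqrt t$ with a suitable $c_p$, we obtain
\[
ty'+(\kappa+1)y\le C_pA_p^p\,t^{-\kappa}.
\]
By \eqref{nash}, $t^{\kappa+1}y\to0$ as $t\to0$. Integration gives $y\le C_pA_p^pt^{-\kappa}$.
\end{proof}

\begin{proposition}\label{pr:lower}
We have $A_p\ge c_p\Phi_p(M)$ for $1<p\le\infty$.
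\end{proposition}

\begin{proof}
Assume first that $p\le2$, and define $\mu>0$ by $A_p^p=M\mu^{p-1}$. Let $N,L\ge1$. For $j\ge1$ put
\[
t_j=4^{-j},\qquad N_j=2^jN,\qquad\Lambda_j=N_j\,\mu\,t_j^{-3/2}.
\]
On $[t_j,4t_j]$ write $\theta=\theta^\flat+\theta^\sharp$. Both terms solve the linear equation with drift $u$, with values $\min\{\theta,\Lambda_j\}$ and $(\theta-\Lambda_j)_+$, respectively, at time $t_j$. Both are nonnegative, and $\theta^\flat\le\Lambda_j$. By Lemma~\ref{lem:dilute},
\[
\|\theta^\sharp\|_1\le\Lambda_j^{1-p}\|\theta(t_j)\|_p^p\le C_pMN_j^{1-p}.
\]
Since $\|\theta^\flat\|_{p'}\le M^{1/p'}\Lambda_j^{1/p}$,
\[
\int_{t_j}^{4t_j}\!\!\int\theta^\flat|u|\le C_p\,t_j^{1-\sigma_p}A_pM^{1/p'}\Lambda_j^{1/p}=C_pM\mu\,N_j^{1/p}t_j^{1/2}.
\]
Let $0\le\chi(z)\le1$ be a standard cut-off vanishing for $|z|\le L/2$ and equal to $1$ for $|z|\ge L$. Testing the equation for $\theta^\flat$ against $\chi$ gives
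\[
\int\theta(4t_j)\chi-\int\theta(t_j)\chi\le C_pM\Bigl(N_j^{1-p}+\frac\mu LN_j^{1/p}t_j^{1/2}+\frac{t_j}{L^2}\Bigr).
\]
We sum over $j$. The series converge because $p>1$, and $\int\theta(t_j)\chi\to0$. Hence
\[
\int_{|z|\ge L}\theta(1)\le C_pM\bigl(N^{1-p}+N^{1/p}\mu L^{-1}+L^{-2}\bigr).
\]
Fix $N$ large, depending only on $p$, and then take $L=C_p(1+\mu)$ so that the right-hand side is at most $M/2$. By \eqref{moment}, the cylinder $\{r\le4,\ |z|\le L\}$ carries heat at least $M/4$ at time $1$. H\"older's inequality and Lemma~\ref{lem:dilute} give $M\le C_pA_pL^{1/p'}$, that is,
\[
M\le C_p\,\mu(1+\mu).
\]
So $\mu\ge c_pM(1+M)^{-1/2}$, and $A_p=M^{1/p}\mu^{1/p'}\ge c_p\Phi_p(M)$.

For $p>2$, \eqref{interp} gives $c\,\Phi_2(M)\le A_2\le C_pM^{1-p'/2}A_p^{p'/2}$. This is the desired bound.
\end{proof}

The corresponding bound for $\E$ holds at every time. Its proof uses a localized formula for the vertical moment of an axisymmetric vorticity. For the use of this moment in the Euler equations, see \cite{CJ,EY}.

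\begin{proposition}\label{pr:energy}
We have $\|\theta(1)\|_2^2\le\E(1)$, and $\E(t)\ge c\,\Phi_2(M)^2t^{1/2}$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $E=\E(1)$. Since $\|r\theta\|_2=2\|\nabla u\|_2$, the first claim is \eqref{heis}. Let $\chi(z)$ be bounded with bounded derivative. Using $r\theta=2(\partial_zu_r-\partial_ru_3)$ and $\partial_zu_3=-\partial_ru_r-u_r/r$, and integrating by parts, we find
\begin{equation}\label{flux}
\int\chi\,\theta u_3=2\pi\int_\R\chi\,u_3(0,z)^2\dd z+2\int\chi\,\frac{u_r^2}{r^2}-2\int\chi'\,\frac{u_r}r\,u_3 .
\end{equation}
With $\chi=1$ we get $\E'=2\int\theta u_3\ge0$. Thus $\|u(s)\|_2^2\le E$ for $s\le1$. Now take $\chi=z/\langle z\rangle$ and compare with the case $\chi=1$. As $|u_r|/r\le|\nabla u|$,
\[
\frac{\rm d}{{\rm d}t}\int\langle z\rangle\theta\le M+\int\chi\,\theta u_3\le M+\tfrac12\E'+2\|\nabla u\|_2\|u\|_2 .
\]
Hence $\int\langle z\rangle\theta(1)\le2M+CE$. With \eqref{moment}, this shows that $\{r\le4,\ |z|\le L\}$ carries heat at least $M/2$ at time $1$, for $L=C(1+E/M)$. Therefore
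\[
M^2\le CL\|\theta(1)\|_2^2\le CE(1+E/M).
\]
So $E\ge c\min\{M^2,M^{3/2}\}$, and scaling gives the result for all $t$.
\end{proof}

\subsection{$L^p$-analysis of self-similar solutions}

A point-source solution is \emph{self-similar} if it has the form
\[
u_*(x,t)=t^{-1/2}U(x/\sqrt t),\qquad\theta_*(x,t)=t^{-3/2}\Theta(x/\sqrt t).
\]
We need such solutions in order to test the lower bounds. Identity \eqref{rigid} reduces their construction to a scalar problem.

\begin{lemma}\label{lem:exist}
For every $M>0$ there is an axisymmetric self-similar solution with heat $M$.
\end{lemma}

\begin{proof}
We use the following classical fact \cite[Chapters 1, 2 and 4]{BKRS}. If $b$ is locally bounded and $b(x)\cdot x\le C-c|x|^2$ for some $c,C>0$, then $\Delta S=\nabla\cdot(bS)$ has exactly one solution among probability measures. This solution has a continuous density and finite moments of all orders.

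Let $\mathcal K$ be the closed convex subset of $L^1$ formed by the axisymmetric functions with
\[
0\le\Theta\le C_0M,\qquad\int\Theta=M,\qquad\int|x|^2\Theta\le R .
\]
It contains $MG_1$ if $R\ge6M$. For $\Theta\in\mathcal K$, let $U$ be the bounded field of Lemma~\ref{lem:bs}. Let $S=T\Theta$ be the nonnegative solution with integral $M$ of
\begin{equation}\label{ell}
\Delta S=\nabla\cdot\bigl((U-x/2)S\bigr).
\end{equation}
It is axisymmetric by uniqueness. The function $t^{-3/2}S(x/\sqrt t)$ solves the temperature equation with the divergence-free drift $t^{-1/2}U(x/\sqrt t)$, which is bounded for $t$ away from $0$. So \eqref{nash} gives $S\le C_0M$. By \eqref{bs1}, $2|x||U|\le\frac12|x|^2+C_M$, with $C_M$ independent of $R$. Hence
\[
\int|x|^2S=6M+2\int x\cdot U\,S\le(6+C_M)M+\frac12\int|x|^2S .
\]
Thus $T\mathcal K\subset\mathcal K$ for $R=2(6+C_M)M$. By \eqref{ell}, $T\mathcal K$ is bounded in $H^1_{\rm loc}$. With the moment bound, it is relatively compact in $L^1$. If $\Theta_n\to\Theta$ in $\mathcal K$, then $\Omega_n\to\Omega$ in $L^{6/5}$ and $U_n\to U$ in $L^2$. So $T$ is continuous, by uniqueness in \eqref{ell}. Schauder's theorem gives a fixed point $\Theta$.

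This $\Theta$ is bounded and has moments of all orders. Elliptic regularity in \eqref{ell} and in the Biot--Savart law shows that it is a Schwartz function. The temperature equation holds for $(u_*,\theta_*)$, and it implies \eqref{zeta} for $\zeta=\theta_*/2$. Therefore the field $\partial_tu_*-\Delta u_*+\P(u_*\cdot\nabla u_*-\theta_*e_3)$ is curl-free. It is also divergence-free and in $L^2$, so it vanishes. The remaining requirements on a point-source solution follow from the self-similar form.
\end{proof}

\begin{proposition}\label{pr:upper}
Every axisymmetric self-similar solution with heat $M>0$ satisfies
\[
\E(1)\le C\,\Phi_2(M)^2,\qquad\|U\|_p\le C_p\,\Phi_{\min\{p,2\}}(M)\quad(1<p\le\infty).
\]
\end{proposition}

\begin{proof}
For $M\le1$ this follows from \eqref{energy} and \eqref{two}, so let $M\ge1$. The profile $\Theta$ is a Schwartz function and solves \eqref{ell}. Multiplying that equation by $\log(1+\Theta/\epsilon)$ gives
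\[
\int\frac{|\nabla\Theta|^2}{\Theta+\epsilon}=-\frac12\int\frac{\Theta}{\Theta+\epsilon}\,x\cdot\nabla\Theta=\frac32\int\!\!\int_0^{\Theta(x)}\frac{s}{s+\epsilon}\dd s\dd x\le\frac32M .
\]
Letting $\epsilon\to0$ and using the Cauchy--Schwarz inequality, we get $\|\nabla\Theta\|_1\le CM$. By \eqref{moment}, $\|\Omega\|_1\le M$. So \eqref{bs3} shows that $V(z)=\sup_r|U(r,z)|$ satisfies
\[
\int_\R V\dd z\le C_1M ,
\]
with $C_1$ an absolute constant.

Let $m(z)=\iint\Theta\dd x_1\dd x_2$. Integrating \eqref{ell} over a horizontal half-space gives
\[
m'(z)=\iint\Theta U_3\dd x_1\dd x_2-\frac z2\,m(z)\le\Bigl(V(z)-\frac z2\Bigr)m(z).
\]
There is $z_0\in[0,1]$ with $m(z_0)\le M$. By Gronwall's lemma,
\[
m(z)\le M\exp\Bigl(C_1M+\frac{1-z^2}4\Bigr),\qquad z\ge1 .
\]
With $h=(4C_1M+1)^{1/2}$ we obtain
\[
\int z\,\Theta\le hM+\int_h^\infty z\,m\dd z\le(h+2)M\le CM^{3/2}.
\]
Since $\frac{\rm d}{{\rm d}t}\int z\theta_*=\int\theta_*u_{*,3}$, the energy equality reads
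\[
\|U\|_2^2+4\|\Omega\|_2^2=\E(1)=2\int z\,\Theta\le CM^{3/2}.
\]
For $1<p<2$ the bound on $\|U\|_p$ now follows from \eqref{interp} with $q=2$. By \eqref{nash} and Proposition~\ref{pr:energy}, $\|\Theta\|_\infty\le C\|\Theta\|_2\le CM^{3/4}$. So \eqref{bs2} gives $\|U\|_\infty\le CM^{3/4}$, and the case $p\ge2$ follows by interpolation.
\end{proof}

\subsection{The case of small heat and the proof of the theorem}

For each $M$ we fix an axisymmetric self-similar solution $(u_*,\theta_*)$, and we denote its velocity profile by $U_M$. If $M=0$ it is the zero solution. Given another solution $(u,\theta)$, we write
\[
v=u-u_*,\qquad\vartheta=\theta-\theta_*,\qquad J=v\theta+u_*\vartheta .
\]

\begin{lemma}\label{lem:uniq}
There is $M_0\in(0,1]$ such that, for $|M|\le M_0$, the only point-source solution with heat $M$ is $(u_*,\theta_*)$. No symmetry is assumed.
\end{lemma}

\begin{proof}
The quantities $a=\sup_tt^{-1/4}\|v(t)\|_2$ and $b=\sup_t\|\vartheta(t)\|_1$ are finite. By \eqref{nash} and \eqref{two}, $\|J(s)\|_1\le C|M|(a+b)s^{-1/2}$. Since $\vartheta(t)=-\int_0^te^{(t-s)\Delta}\nabla\cdot J\dd s$, estimate \eqref{oseen} gives
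\[
b+t^{1/4}\|\vartheta(t)\|_{6/5}\le C|M|(a+b).
\]
Serrin's relative energy inequality, started at admissible times tending to $0$, gives
\[
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\le C\int_0^t\bigl(\|u_*\|_\infty\|v\|_2+\|\vartheta\|_{6/5}\bigr)\|\nabla v\|_2 .
\]
Hence $\|v(t)\|_2^2\le CM^2(a+b)^2t^{1/2}$. So $a+b\le C|M|(a+b)$, which forces $a=b=0$ when $|M|$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $t_n\to\infty$ be any sequence, and apply Proposition~\ref{pr:limit} with $\lambda_n=\sqrt{t_n}$.

In case (1), the limit is $(u_*,\theta_*)$ by Lemma~\ref{lem:uniq}. By Proposition~\ref{pr:limit}(2), along a subsequence $u$ is smooth near $t_n$ and $u^n(1)\to U_M$ in $L^p$. As $(t_n)$ is arbitrary, $u$ is smooth for large $t$ and \eqref{profile} holds. The bounds on $\|U_M\|_p$ are given by \eqref{two}.

In case (2), the limit $(\bar u,\bar\theta)$ is axisymmetric. By Proposition~\ref{pr:bounds}, the hypothesis of Proposition~\ref{pr:limit}(2) holds. So $u$ is smooth for large $t$, and $t_n^{\sigma_p}\|u(t_n)\|_p\to\|\bar u(1)\|_p$ along a subsequence. Now \eqref{two} gives \eqref{m1} and the upper bound in \eqref{m2}. By weak lower semicontinuity,
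\[
\sup_{s>0}s^{\sigma_p}\|\bar u(s)\|_p\le\limsup_{t\to\infty}t^{\sigma_p}\|u(t)\|_p,\qquad\bar\E(1)\le\liminf_{n\to\infty}t_n^{-1/2}\E(t_n),
\]
where $\bar\E$ is the energy \eqref{energy} of $\bar u$ and $n$ runs over the subsequence. Propositions~\ref{pr:lower} and~\ref{pr:energy} give the lower bound in \eqref{m2}, and \eqref{m3}.

For (3), take $(u_*,\theta_*)(\cdot,t+1)$ and apply Proposition~\ref{pr:upper}.
\end{proof}

We finally turn to the setting of \cite{BM}. By \cite[Theorem 2.1]{BM}, if $\|u_0\|_3+\|\theta_0\|_1<\epsilon$ with $\epsilon$ small, there is a global mild solution with
\begin{equation}\label{kato}
\|u(t)\|_3+t^{1/2}\|u(t)\|_\infty+\|\theta(t)\|_1+t^{3/2}\|\theta(t)\|_\infty\le C\epsilon .
\end{equation}
If moreover $1<p<3$, $u_0\in L^p$ and $\|u_0\|_3<\epsilon_p$, then $\|u(t)\|_p\le C(u_0,\theta_0,p)(1+t)^{-\sigma_p}$. The following is a stability argument of the kind used in \cite{KP}.

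\begin{proposition}\label{pr:mild}
If $\epsilon$ is small enough, these solutions satisfy \eqref{profile} for $3\le p\le\infty$. Under the additional conditions just recalled, they also satisfy it for $1<p<3$.
\end{proposition}

\begin{proof}
The pair $(u_*,\theta_*)$ also satisfies \eqref{kato}. Let $H=v\otimes u+u_*\otimes v$ and $\vartheta_L(t)=e^{t\Delta}\theta_0-MG_t$. Inserting the integral equation for the temperature in \eqref{duh}, as in \cite{BM}, we get
\begin{align*}
\vartheta(t)&=\vartheta_L(t)-\int_0^te^{(t-s)\Delta}\nabla\cdot J\dd s,\\
v(t)&=e^{t\Delta}u_0+t\,\P(\vartheta_L(t)e_3)-\int_0^te^{(t-s)\Delta}\P\bigl[\nabla\cdot H+(t-s)(\nabla\cdot J)e_3\bigr]\dd s .
\end{align*}
We have $\|\vartheta_L(t)\|_1\to0$ and $\vartheta_L(t)=e^{t\Delta/2}\vartheta_L(t/2)$. Therefore the first two terms in $v$ are $o(t^{-\sigma_p})$ in $L^p$, for every $p$ under consideration.

The function $Y(t)=t^{1/4}\|v(t)\|_6+\|\vartheta(t)\|_1$ is bounded, and $\|J\|_1+\|H\|_3\le C\epsilon s^{-1/2}Y(s)$. By \eqref{oseen},
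\[
Y(t)\le o(1)+C\epsilon\int_0^1(1-\tau)^{-3/4}\tau^{-1/2}Y(t\tau)\dd\tau .
\]
Taking the upper limit, we see that $Y(t)\to0$ if $\epsilon$ is small. With \eqref{kato}, this shows that
\[
s^{1/2}\|J\|_1,\qquad s^{3/4}\|J\|_{6/5},\qquad s^{1/4}\|H\|_2,\qquad s^{5/8}\|H\|_4
\]
are bounded and tend to zero as $s\to\infty$. In the equation for $v$, we apply \eqref{oseen} with the norms $\|J\|_1,\|H\|_2$ for $p=3$, and with $\|J\|_{6/5},\|H\|_4$ for $p=\infty$. Dominated convergence gives \eqref{profile} in these two cases, hence for $3\le p\le\infty$. For $1<p<3$ we use $\|J\|_1$ and $\|H\|_p\le\|v\|_\infty(\|u\|_p+\|u_*\|_p)$ in the same way.
\end{proof}

\begin{remark}\label{rem:open}
For large $|M|$, one would like to prove that $t^{\sigma_p}\|u(t)\|_p\asymp\Phi_p(M)$ for $1<p\le2$, for every axisymmetric solution and at all large times. We have proved this for all axisymmetric self-similar solutions, but not in general. For a general axisymmetric solution, our upper bound is $C_p|M|$. The optimal lower bound is obtained at all large times for $\E(t)$, and along a sequence of times for $\|u(t)\|_p$. For $p>2$, we only locate the optimal power of $|M|$ between $\frac12+\frac1{2p}$ and $\frac34$. We do not know whether \eqref{profile} holds for large $|M|$, nor the optimal power of $|M|$ without symmetry. Finally, equation \eqref{g} relies on the viscosity and the thermal diffusivity being equal, as they are in \eqref{B} and in \cite{BM}.
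\end{remark}

\end{document}
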